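\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eT}{\bar\epsilon_T}
\newcommand{\eP}{\bar\epsilon_P}
\newcommand{\eN}{\bar\epsilon_N}

\begin{document}
\title{Homogeneous turbulence in dilute polymers:\\ exact bounds on the cross-over scale}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

The scale at which dissolved polymers take over the turbulent cascade is bounded directly from the equations of motion. For a statistically stationary FENE-P or Oldroyd-B fluid in a periodic box, the polymer flux in the Karman-Howarth equation is shown to be controlled by the mean extra-stress and by a velocity structure function of any order above the third. The inequality needs no closure, no isotropy and no estimate of the large fluctuations of the stress, and its exponents are optimal. It implies that, outside the viscous range, the cross-over scale can exceed neither the Lumley scale nor the Kolmogorov scale built on the extensional viscosity, up to a factor set by the normalized fourth-order structure function and the forcing. The energy criterion of Tabor and de~Gennes becomes a proved necessary condition. The Newtonian four-fifths law is recovered at larger scales, with a remainder that is uniform in concentration, extensibility and Weissenberg number.

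\section{Introduction}

How far up the turbulent cascade the action of long chain polymers can reach has been debated for fifty years. Lumley \cite{Lumley} argued that only eddies faster than the relaxation time $\tau$ can stretch the chains. For a total dissipation rate $\eT$, this singles out the scale $r^*=(\eT\tau^3)^{1/2}$. Tabor and de~Gennes \cite{TdG} placed the end of the cascade where elastic and kinetic energy are comparable. Other estimates rest on an enhanced extensional viscosity \cite{Ryskin}, on the saturation of stretching by back-reaction \cite{BFL,FL}, or on a modelled elastic flux \cite{Xi}. All of them are phenomenological.

An exact setting was provided by De~Angelis, Casciola, Benzi and Piva \cite{DCBP}. They extended the Karman-Howarth equation to the FENE-P fluid and defined a cross-over scale $\ell_p$, at which the polymer flux equals the inertial flux. They measured $\ell_p$ in a simulation and expressed it dimensionally through an undetermined stretching factor $\sigma^{**}$. Their data also led them to doubt that a passive range exists below $r^*$.

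Later work has found an elastic scaling range below the cross-over, in experiments \cite{Zhang} and in simulations \cite{Rosti}. Recent computations show that the attenuation of eddies starts where the time criterion is met \cite{Masuda}. On the analytical side, Chiarini, Singh and Rosti \cite{CSR} have cast the budget as a four-fifths law. These exact relations fix the sum of the two fluxes, but not the share of each. To our knowledge, the smallness of the polymer share at large scales has so far been observed or assumed, see e.g.\ \cite{CSR2}, and never derived.

The obstacle is the intermittency of the stress. For highly extensible chains the dissipation controls only the first moment of the stress, whose distribution is expected to have a power-law tail \cite{BFL}. The flux is a correlation between stress and velocity increments. A stress of small mean could therefore carry the whole flux by concentrating where the increments are largest.

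We show that the momentum balance forbids this. In a stationary state, the mean force exerted by the polymers on eddies of a given amplitude must be compensated by the other forces acting on the same eddies. The unknown higher moments of the extra-stress can thus be traded for those of the Reynolds stress. For power-law structure functions, and apart from viscous and forcing corrections, the simplest case of the result is that the polymer flux $\Phi_p$ obeys
\[
\Phi_p(r)^2\;\le\;{\rm const}\times\tau\,\eT\,\av{|\delta u|^4}.
\]
The precise statement is given by eqs.~(\ref{main}) and (\ref{main2}). Its consequences for the cross-over scale and for the four-fifths law are eqs.~(\ref{lp}) and (\ref{45rem}).

\section{The evolution equations and the size of the extra-stress}
\label{s:model}

We consider an incompressible solution in a triply periodic box,
\begin{gather}
\frac{Du}{Dt}=-\nabla p+\nabla\cdot(2\nu e+T)+F,\qquad \nabla\cdot u=0, \label{NS}\\
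\frac{DR}{Dt}=\nabla u\,R+R\,\nabla u^{\mathsf T}-\frac{fR-I}{\tau},\qquad
T=G\,(fR-I),\qquad f=\frac{b-1}{b-\tr R}. \label{CT}
\end{gather}
Here $(\nabla u)_{ik}=\partial_ku_i$, $e$ is the rate of strain and $G=\nu_p/\tau$, with $\nu_p$ proportional to the concentration. The conformation tensor $R$ is positive definite with $\tr R<b$, where $b\ge2$ is the squared ratio of maximum to equilibrium length. Hence $f\ge1/2$. The Oldroyd-B fluid is included as $b=\infty$, $f=1$. We call $\nu_T=\nu+\nu_p$ the total viscosity and $\nu_E=b\,\nu_p$ the extensional viscosity. The force has zero spatial mean and is written as $F_i=\partial_kH_{ik}$.

Brackets denote the average over the box and over a statistically stationary ensemble of solutions. We set $\|\cdot\|_p=\av{|\cdot|^p}^{1/p}$, with the Euclidean norm for tensors. As usual for exact laws, the ensemble is taken to be regular in a qualitative sense:
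\begin{itemize}
\item $u$ is continuously differentiable, and $u$ and $\nabla u$ have finite moments of all orders;
\item $T$ and $H$ have a finite moment of some order above one, and the free energy and its dissipation, defined below, have finite mean;
\item eq.~(\ref{NS}) holds in weak form and eq.~(\ref{CT}) holds along particle paths.
\end{itemize}
These conditions serve only to justify the manipulations. Unless otherwise stated, $C$ and $c$ are positive numerical constants, independent of the flow, of the box and of all parameters.

The free energy of the polymers is $a=\frac G2\left[\int^{\tr R}f-\log\det R\right]$. Contracting (\ref{CT}) with $\frac G2(fI-R^{-1})$ gives the known balance \cite{DCBP,HL}
\begin{equation}
\frac{Da}{Dt}=T:\nabla u-\epsilon_P,\qquad
\epsilon_P=\frac{f}{2\tau}\sum_{i=1}^3\frac{t_i^2}{G+t_i}, \label{FE}
\end{equation}
where the eigenvalues $t_i$ of $T$ satisfy $0<G+t_i<Gfb$. On average $\eP=\av{\epsilon_P}=\av{T:\nabla u}$. The injected power, assumed positive, is $\eT=\eN+\eP$, with $\eN=2\nu\av{|e|^2}$.

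Let us split $T=T^{(1)}+T^{(2)}$ in its eigenbasis. The stretched part $T^{(1)}$ retains the eigenvalues $t_i>G$, for which $t_i^2/(G+t_i)\ge t_i/2$. The coiled part $T^{(2)}$ retains the others, for which $t_i^2/(G+t_i)\ge t_i^2/(2G)$. Using first $f\ge 1/2$ and then $G+t_i<Gfb$, we find
\begin{equation}
\epsilon_P\ge\frac{|T^{(1)}|}{8\tau}+\frac{|T^{(2)}|^2}{8\nu_p},
\qquad
\epsilon_P\ge\frac{|T|^2}{2\nu_E}. \label{point}
\end{equation}
The second inequality is the square integrability of the stress familiar from the existence theory \cite{Masmoudi}. It is lost as $b\to\infty$, while the first is not.

The rheology will enter only through the two numbers
\[
M=\|T^{(1)}\|_1,\qquad Q=\|T^{(2)}\|_2+\|2\nu e\|_2 .
\]
From (\ref{point}), and from $|T^{(1)}|\le Gf\tr R$,
\begin{equation}
M\le\min\left\{G\av{f\tr R},\;8\tau\eP,\;(2\nu_E\eP)^{1/2}\right\},
\qquad Q\le(8\nu_T\eT)^{1/2}. \label{MQ}
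\end{equation}
For $Q$ we have applied the Schwarz inequality to $(8\nu_p\eP)^{1/2}+(2\nu\eN)^{1/2}$.

\section{The Karman-Howarth equation}

In this section the budgets of \cite{DCBP,CSR} are put in the form needed later. Primes denote values at $x+rn$, with $|n|=1$, and $\delta u=u'-u$. The subscript $\parallel$ denotes components along $n$. An overline is the average over $n$, which replaces the assumption of isotropy, as in \cite{NT}.

For a tensor field $\Sigma$, let
\begin{gather}
P_\Sigma(z)=\tfrac12\av{\Sigma(x):[\nabla u(x+z)+\nabla u(x-z)]},\notag\\
\Pi[\Sigma](r)=\frac{3}{4\pi r^3}\int_{|z|<r}P_\Sigma\,dz
=\frac3r\,\overline{\av{\Sigma_{ik}\,\delta u_i}\,n_k}, \label{Pi}
\end{gather}
where the last equality is Gauss' theorem. We multiply (\ref{NS}) by $u(x+z)+u(x-z)$ and average. The time derivative drops by stationarity and the pressure by incompressibility. The mean over $|z|<r$ is then
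\begin{equation}
\Pi_c+\Pi_p+\Pi_\nu=\epsilon_F, \label{KH}
\end{equation}
with $\Pi_c=-\Pi[u\otimes u]$, $\Pi_p=\Pi[T]$, $\Pi_\nu=\Pi[2\nu e]$ and $\epsilon_F=-\Pi[H]$. For a square integrable force, $\eT-\epsilon_F$ is the mean of $\frac12\av{\delta F\cdot\delta u}$ over the ball.

By homogeneity, incompressibility and the change $n\to-n$, the two fluxes of \cite{DCBP} are
\[
\Phi_c=\overline{\av{|\delta u|^2\delta u_\parallel}}=-\tfrac43\,r\,\Pi_c,\qquad
\Phi_p=-2\,\overline{\av{T^*_{ik}\delta u_i}\,n_k}=-\tfrac43\,r\,\Pi_p ,
\]
where $T^*=T+T'$. The coefficient $-2$ agrees with \cite{CSR}; it is printed with the opposite sign in the preprint of \cite{DCBP}.

A longitudinal form follows when $\Sigma$ is symmetric. The vector $z_iz_j\av{\Sigma_{ij}\delta u_k}$, with $z=rn$, has divergence $2z_j\av{\Sigma_{ij}\delta u_i}$. Gauss' theorem and (\ref{Pi}) give
\begin{equation}
\overline{\av{\Sigma_\parallel\,\delta u_\parallel}}=\frac{2r}{15}\,\Pi^\parallel[\Sigma],
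\qquad
\Pi^\parallel(r)=\frac5{r^5}\int_0^r\rho^4\,\Pi(\rho)\,d\rho . \label{par}
\end{equation}
With $S_m=\overline{\av{\delta u_\parallel^m}}$, homogeneity yields $S_3=6\,\overline{\av{u_\parallel^2\delta u_\parallel}}$ and $dS_2/dr=2\,\overline{\av{e_\parallel\delta u_\parallel}}$. Equation (\ref{KH}) thus becomes
\begin{equation}
S_3-3\,\overline{\av{T^*_\parallel\,\delta u_\parallel}}-6\nu\frac{dS_2}{dr}
=-\frac45\,r\,\epsilon_F^\parallel . \label{45}
\end{equation}
The terms on the left equal $-\frac45r$ times $\Pi_c^\parallel$, $\Pi_p^\parallel$ and $\Pi_\nu^\parallel$, respectively. This is the four-fifths law of \cite{CSR}. The polymer term, which appears there as an integral over separations, is here a single longitudinal correlation.

\section{The balance equation for the eddy amplitudes}

Equation (\ref{KH}) expresses the stationarity of a quadratic function of the velocity. To separate the two fluxes we use the stationarity of non-quadratic functions as well.

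Let $w(y)$ be a smooth, rapidly decaying, solenoidal field on $\mathbb R^3$, and define the eddy amplitude
\[
X(x,t)=\int w(y)\cdot u(x+y,t)\,dy .
\]
We write $\delta_yu=u(x+y)-u(x)$. Testing (\ref{NS}) against $w$ eliminates the pressure,
\[
\partial_tX=\int\partial_kw_i\;(u_iu_k-2\nu e_{ik}-T_{ik}-H_{ik})(x+y)\,dy .
\]
Moreover $u\cdot\nabla X=-u_k(x)\int\partial_kw_i\,u_i(x+y)\,dy$. We have $\int\nabla w\,dy=0$ and, by incompressibility, $\int\partial_kw_i\,\delta_yu_k\,dy=0$. The sum of the two expressions can therefore be written in terms of increments, in the manner of \cite{CET}:
\begin{equation}
\frac{DX}{Dt}=N+B_1+B_2+B_\nu, \label{X}
\end{equation}
where
\begin{gather*}
N=\int\nabla w:(\delta_yu\otimes\delta_yu-\delta_yH)\,dy,\\
B_j=-\int\nabla w:T^{(j)}(x+y)\,dy,\qquad
B_\nu=-2\nu\int\nabla w:e(x+y)\,dy .
\end{gather*}
The polymer force on the eddy is $B=B_1+B_2$, and we wish to estimate its mean work $\av{XB}$.

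For a threshold $\lambda>0$ we set $X=Y+Z$, where $Y$ is $X$ clipped to $[-\lambda,\lambda]$. The excess $Z$ is the derivative of $\frac12(|X|-\lambda)_+^2$ with respect to $X$. The mean material derivative of this function vanishes in a stationary incompressible flow, so that
\begin{equation}
\av{Z\,(N+B+B_\nu)}=0 . \label{cond}
\end{equation}
Identities of this kind underlie the theory of stationary probability densities and of conditional vorticity budgets \cite{PC,Wilczek}. Here the identity removes the polymer stress from the intense events:
\[
\av{XB}=\av{YB_1}-\av{ZN}+\av{YB_2}-\av{ZB_\nu}.
\]

Fix $q>3$. We have $|Y|\le\min(\lambda,|X|)$ and $|Z|\le|X|$. Since $Z$ vanishes for $|X|\le\lambda$, we also have $|Z|\le\lambda^{3-q}|X|^{q-2}$. H\"older's inequality, with exponents $q/(q-2)$ and $q/2$ in the second term, gives
\[
|\av{XB}|\le\lambda\|B_1\|_1+\lambda^{3-q}\|X\|_q^{q-2}\|N\|_{q/2}
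+\|X\|_2\left(\|B_2\|_2+\|B_\nu\|_2\right).
\]
We choose $\lambda$ to make the first two terms equal, or pass to the limit if one of them vanishes. The result is
\begin{equation}
|\av{XB}|\le2\,\|X\|_q\,\|B_1\|_1^{\theta}\,\|N\|_{q/2}^{1-\theta}
+\|X\|_2\left(\|B_2\|_2+\|B_\nu\|_2\right),
\qquad\theta=\frac{q-3}{q-2}. \label{key}
\end{equation}
H\"older's inequality alone would have produced the uncontrolled norm $\|B_1\|_{q/2}$. Equation (\ref{cond}) has replaced it with $\|N\|_{q/2}$, which involves only the velocity and the forcing.

\section{Scale by scale bound on the polymer flux}

It remains to express the polymer flux as a superposition of terms like $\av{XB}$. The fluctuations at scale $s$ will be measured by the non-decreasing functions
\begin{equation}
V_p(s)=\sup_{|y|\le s}\|\delta_yu\|_p,\qquad
W_q(s)^2=V_q(s)^2+\sup_{|y|\le s}\|\delta_yH\|_{q/2}. \label{VW}
\end{equation}
A force of amplitude $F_0$, acting on the first shell of a box of size $L$, contributes a term of order $F_0\min(s,L)$ to $W_q^2$. By dividing $y$ into steps no longer than $s$, we have
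\begin{equation}
\|\delta_yu\|_p\le(1+|y|/s)\,V_p(s), \label{sub}
\end{equation}
and likewise for $H$.

Let $g_s$ be the Gaussian filter with transfer function $\exp(-s^2k^2)$, and let $w^j=s\,\nabla\times(g_s\hat x_j)$, where $\hat x_j$ are the coordinate unit vectors. The corresponding $X^j$ and $B^j$ are $s$ times the filtered components of $\nabla\times u$ and $\nabla\times(\nabla\cdot T)$. We consider their symmetrized correlation
\[
\Gamma_s(z)=\sum_{j=1}^3\av{X^j(x)B^j(x+z)+B^j(x)X^j(x+z)} .
\]

Take $|z|\le r$ and a multi-index $\alpha$ with $|\alpha|\le2$. The test fields
\[
w^j_\pm(y)=w^j(y)\pm s^{|\alpha|}\,\partial_z^\alpha w^j(y-z)
\]
are solenoidal, and by linearity their amplitudes and forces satisfy
\[
s^{|\alpha|}\partial^\alpha\Gamma_s(z)=\frac12\sum_{j=1}^3\left(\av{X^j_+B^j_+}-\av{X^j_-B^j_-}\right).
\]
Each $w^j_\pm$ consists of two pieces of width $s$ with Gaussian decay, centred at $0$ and at $z$. Each piece has zero integral, so in $X^j_\pm$ the velocity can be replaced by its increment from the centre of that piece. In $N$ the increments are taken from the origin, and we use (\ref{sub}) at the scale $\max(s,r)$. Minkowski's inequality then gives, for these test fields,
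\begin{gather*}
\|X\|_p\le CV_p(s),\qquad \|N\|_{q/2}\le\frac Cs\,W_q(\max(s,r))^2,\\
\|B_1\|_1\le\frac{CM}s,\qquad \|B_2\|_2+\|B_\nu\|_2\le\frac{CQ}s .
\end{gather*}
Inserting these bounds in (\ref{key}), we obtain
\begin{equation}
|\partial^\alpha\Gamma_s(z)|\le\frac{C\,\Psi(s)}{s^{1+|\alpha|}},\qquad
\Psi(s)=M^\theta\,V_q(s)\,W_q(\max(s,r))^{2-2\theta}+Q\,V_2(s). \label{Gam}
\end{equation}

Next we recover $P_T$ from $\Gamma_s$. With $d=\nabla\cdot T$, the Fourier coefficients of $P_T$ are $-\Re\av{\hat d(-k)\cdot\hat u(k)}$. Since $k\cdot\hat u=0$, those of $\Gamma_s$ are $2s^2k^2\exp(-2s^2k^2)\,\Re\av{\hat d(-k)\cdot\hat u(k)}$. Thus $\Gamma_s=2s^2\Delta\exp(2s^2\Delta)P_T$, and
\[
4s\,\Delta\Gamma_s=-\frac{d}{ds}\left[(1-2s^2\Delta)\exp(2s^2\Delta)P_T\right].
\]
The function $P_T$ is continuous and periodic with zero mean. The bracket therefore tends uniformly to $P_T$ as $s\to0$ and to zero as $s\to\infty$, so that
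\begin{equation}
P_T=4\int_0^\infty s\,\Delta\Gamma_s\,ds . \label{rep}
\end{equation}

Both $\Pi_p(r)$ and $\Pi^\parallel_p(r)$ are averages of $P_T$ over $|z|\le r$. By (\ref{Gam}) with $|\alpha|=2$, the scales $s>r$ in (\ref{rep}) contribute at most $C\int_r^\infty\Psi\,s^{-2}ds$ to either of them.

For $s<r$, let $\gamma(\rho)$ be the mean of $\Gamma_s$ over the sphere $|z|=\rho$. The mean of $\Delta\Gamma_s$ over the ball of radius $\rho$ is $(3/\rho)\,d\gamma/d\rho$. By (\ref{Gam}) with $|\alpha|=1$, these scales contribute at most $(C/r)\int_0^r\Psi\,ds/s$ to $\Pi_p$. For $\Pi_p^\parallel$, the weight in (\ref{par}) allows one more integration by parts:
\[
\left|\frac{15}{r^5}\int_0^r\rho^3\frac{d\gamma}{d\rho}\,d\rho\right|
=\frac{15}{r^5}\left|r^3\gamma(r)-3\int_0^r\rho^2\gamma\,d\rho\right|
\le\frac{C\,\Psi(s)}{r^2s}.
\]
Since $\Psi$ is non-decreasing, the contribution is at most $C\Psi(r)/r\le C\int_r^\infty\Psi\,s^{-2}ds$.

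Recalling that $V_q\le W_q$, we have proved the main result. \emph{In every stationary state, for all $q>3$ and $r>0$, and with $\theta=(q-3)/(q-2)$,}
\begin{equation}
\boxed{\;|\Pi_p^\parallel(r)|\le C\,\mathcal I(r),\qquad
\mathcal I(r)=\int_r^\infty\left[M^\theta\,W_q(s)^{3-2\theta}+Q\,V_2(s)\right]\frac{ds}{s^2}\;}
\label{main}
\end{equation}
\emph{and}
\begin{equation}
|\Pi_p(r)|\le C\,\mathcal I(r)+\frac Cr\int_0^r\left[M^\theta\,W_q(r)^{2-2\theta}\,V_q(s)+Q\,V_2(s)\right]\frac{ds}s .
\label{main2}
\end{equation}
\emph{The constant $C$ is purely numerical, and $M$ and $Q$ obey (\ref{MQ}).}

No scaling hypothesis has been made. The constitutive law enters only through (\ref{MQ}), so the two inequalities also hold for any other extra-stress and any splitting of it.

\section{The cross-over scale and the four-fifths law}

We first take $q=4$, so that $\theta=1/2$, and express the fluctuations in Kolmogorov units:
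\begin{equation}
K(r)=\sup_{s\ge r}\frac{W_4(s)}{(\eT s)^{1/3}}+\frac1{(\eT r)^{1/3}}\int_0^rV_4(s)\,\frac{ds}s . \label{K}
\end{equation}
This number can be measured without access to the polymers. It is of order one whenever the fourth-order structure function is at most of order $(\eT s)^{4/3}$ and $F_0L$ is at most of order $(\eT L)^{2/3}$. Any depletion of the small scales lowers it.

We also introduce the lengths
\[
r_M=\frac{M^{3/2}}{\eT},\qquad
\eta_T=\left(\frac{\nu_T^3}{\eT}\right)^{1/4},\qquad
\eta_E=\left(\frac{\nu_E^3}{\eT}\right)^{1/4}.
\]
At the scale $r_M$ the Kolmogorov energy $(\eT r)^{2/3}$ equals the mean stress $M$. Evaluating the integrals in (\ref{main}) and (\ref{main2}), and using (\ref{MQ}), we find
\begin{equation}
\frac{|\Pi_p|+|\Pi^\parallel_p|}{\eT}\le
C\left[K^2\left(\frac{r_M}r\right)^{1/3}+K\left(\frac{\eta_T}r\right)^{2/3}\right],
\qquad r_M\le C\min(r^*,\eta_E). \label{share}
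\end{equation}

The cross-over is defined in \cite{DCBP} by $\Phi_p(\ell_p)=\Phi_c(\ell_p)$. Suppose that it lies where viscosity and forcing are subdominant, in the sense that $|\Pi_\nu|+|\eT-\epsilon_F|\le\eT/2$. Then (\ref{KH}) gives $\Pi_p(\ell_p)\ge\eT/4$, and one of the two terms in (\ref{share}) must exceed a fixed constant. \emph{Hence, with $K=K(\ell_p)$,}
\begin{equation}
\boxed{\;\ell_p\le C\max\left\{K^6\,r_M,\;K^{3/2}\eta_T\right\}
\le C\max\left\{K^6\min(r^*,\eta_E),\;K^{3/2}\eta_T\right\}.\;} \label{lp}
\end{equation}
\emph{The same bound holds for every scale at which $\Pi_p\ge\eT/4$.}

Three consequences follow for bounded $K$ and outside the viscous range. The first is that the kinetic energy at cross-over, $(\eT\ell_p)^{2/3}$, cannot exceed a multiple of the mean stress. This is the criterion of Tabor and de~Gennes as a necessary condition, with the stress in the role of the elastic energy. For the factor $\sigma^{**}=(\tau/\nu_p)(\eT\ell_p)^{2/3}$ left undetermined in \cite{DCBP}, it reads
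\[
\sigma^{**}\le C\,K^4\,\av{f\tr R}.
\]

The second is that no increase of concentration or extensibility can move the cross-over beyond a multiple of the Lumley scale, even for the Oldroyd-B fluid. In the opposite limit of high dilution at fixed $b$, the bound $\eta_E$ decreases as $\nu_p^{3/4}$. Within this model, a law such as $\ell_p\propto\nu_p^{2/5}$ \cite{Xi} can therefore hold only over an intermediate range of concentrations.

The third concerns the passive range. If $\nu_E+\nu_T\ll\tau^2\eT$, there are scales with $\max(\eta_E,\eta_T)\ll r\ll r^*$. They meet the time criterion, yet by (\ref{share}) the polymer flux through them is negligible. The parameters reported in \cite{DCBP}, $b=1000$ and $\nu_p/\nu=0.1$, give $\eta_E\simeq29\,\eta_T$, against $r^*\simeq70\,\eta_T$. There was thus no room for such a range in that simulation. The cross-over reported there, $22\,\eta_T$, is of the order of $\eta_E$.

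We turn to the four-fifths law, allowing now for intermittency. Given a large scale $L$, let $U=(\eT L)^{1/3}$, $De=\tau U/L$ and $Re=UL/\nu_T$. Fix $r\le L$ and suppose that, for $s\ge r$,
\begin{equation}
V_2(s)\le AU\left(\frac sL\right)^{\zeta_2/2},\qquad
W_q(s)\le AU\left(\frac sL\right)^{\zeta_q/q},\qquad
\|\nabla F\|_2\le\frac{AU^2}{L^2}, \label{env}
\end{equation}
with $0\le\zeta_2\le1$ and $0\le\zeta_q\le q/3$. These are upper bounds only. From (\ref{45}),
\[
\frac{S_3}{\eT r}+\frac45=\frac4{5\eT}\left(\Pi_p^\parallel+\Pi_\nu^\parallel+\eT-\epsilon^\parallel_F\right).
\]
Equations (\ref{Pi}) and (\ref{par}) give $|\Pi^\parallel_\nu|\le4QV_2(r)/r$, while $|\eT-\epsilon_F^\parallel|\le\frac12r\|\nabla F\|_2V_2(r)$. For $\Pi^\parallel_p$ we use (\ref{main}), with $M\le8\,De\,U^2$, $Q\le(8/Re)^{1/2}U^2$ and $3-2\theta=q/(q-2)$. \emph{It follows that}
\begin{equation}
\left|\frac{S_3(r)}{\eT r}+\frac45\right|\le C_{A,q}
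\left\{\left[De\left(\frac Lr\right)^{1-h}\right]^{\theta}
+Re^{-1/2}\left(\frac Lr\right)^{1-\zeta_2/2}+\frac rL\right\},
\qquad h=\frac{\zeta_q-1}{q-3}, \label{45rem}
\end{equation}
\emph{where the constant depends only on $A$ and $q$.}

The choice $q=4$, $\zeta_2=\zeta_4=0$ involves no scaling assumption. It requires only a large-scale force of order $U^2/L$ and a bounded ratio $\av{|u|^4}/U^4$. The Newtonian law $S_3\simeq-\frac45\eT r$ then holds for
\[
De^{1/2}+Re^{-1/2}\ll r/L\ll1,
\]
however large the Weissenberg number $De\,Re^{1/2}$ and the extensibility may be. Without polymers this is the range above the Taylor scale obtained by Bedrossian et al.\ \cite{BCPW}.

In general, the polymer term in (\ref{45rem}) is small for $r\gg L\,De^{1/(1-h)}$. With Kolmogorov exponents, $h=1/3$ and this length is exactly $r^*$. With anomalous exponents and $\zeta_3=1$, $h$ is the slope of the chord of $\zeta$ between the orders $3$ and $q$. The length is then the size of an eddy of H\"older exponent $h$ that turns over in the time $\tau$. It is the elastic analogue of the multifractal viscous cut-off \cite{PV}.

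\section{Exact solutions and sharpness of the bounds}

To see whether the bounds can be improved, we construct solutions that saturate them. We use the alternating sine flow of Pierrehumbert \cite{Pierre} and an averaging argument in the manner of Herman \cite{Herman}. The box has side $2\pi$, and we take $\tau\ge1$, $b\ge8$ and $\nu=\nu_p=1/b$, so that $\nu_E=1$.

Fix a smooth function $\chi\ge0$, supported in $(0,1/2)$, with integral $6$. The fluid is at rest for $0<t<1$. For $j<t<j+1$, with $j=1,\dots,m$, we set
\[
u=\chi(t-j)\sin(x_2+\alpha_j)\,\hat x_1+\chi(t-j-\tfrac12)\sin(x_1+\beta_j)\,\hat x_2 .
\]
The motion is then retraced, $u(t)=-u(2m+2-t)$ for $m+1<t<2m+2$, and the fluid rests until a time $t_0\ge2m+2$. The cycle is repeated, and a uniformly random time origin makes it stationary. All particle paths are closed. The active fraction $\phi=(2m+2)/t_0$ can take any value in $(0,1]$.

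The first shear of each step changes a line element $\xi$ by $\xi_1\to\xi_1+6\cos(x_2+\alpha_j)\,\xi_2$. The second acts in the same way with the indices exchanged. By Jensen's formula, the mean of $\log|v+\cos\alpha|$ over $\alpha$ is at least $-\log2$ for every real $v$. For independent uniform phases, the mean of $\log|\xi_2|$ therefore gains at least $2\log3>2$ per step. We may thus fix the phases so that the deformation gradient $J$ of the $m$ steps has $\log|J|\ge2m$ on average over the box.

Let $\Lambda=2+2\sup|\nabla u|$. Along each path, (\ref{CT}) preserves the compact convex set $\{R\ge0,\ f\le\Lambda\tau\}$. Indeed, $f=\Lambda\tau$ implies $\tr R\ge b/2$, and then $D\tr R/Dt\le-2\tr R+3<0$. Brouwer's theorem gives a periodic solution on each path. Selecting the lexicographically smallest initial value makes it measurable in the particle label. The source term $I/\tau$ makes $R$ uniformly positive definite, and $|T|\le C$.

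At every instant $u\cdot\nabla u=0$ and $\Delta u=-u$. Equation (\ref{NS}) therefore holds with $p=0$ and $H=-\nabla(\partial_tu+\nu u)-T$.

To bound the stress from below, we integrate (\ref{CT}) and keep only the source acting during $0<t<1$:
\[
R(m+1)\ge\frac1\tau\exp\left(-\int_0^{m+1}\frac f\tau\,dt\right)JJ^{\mathsf T}.
\]
Since $\tr R<b$, the box average of the integral is at least $4m-\log(b\tau)$. We choose $m\ge\tau+\log(b\tau)$. The mean of $f/\tau$ over the box and over $0<t<m+1$ is then at least $2$. As $\tr T=(f-1-2/b)/\tau$, the corresponding mean of $\tr T$ is at least $3/4$. The second inequality in (\ref{point}) now gives $\eP\ge c\phi$.

During the rest, the deviatoric part of $R$ decays at the rate $f/\tau\ge1/(2\tau)$. The quantity $f\tr R-3$ decays at least as fast, because its derivative with respect to $\tr R$ exceeds $f$. Hence $|T|\le C\exp[-(t-2m-2)/(2\tau)]$ there. Since $m\ge\tau$, we obtain $\|T\|_p\le C\phi^{1/p}$ for all $p\ge1$. Altogether,
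\[
c\phi\le\eP\le C\phi,\qquad \eN\le\frac{C\phi}b,\qquad M\le C\phi,\qquad
W_q\le C\phi^{1/q},\qquad QV_2\le\frac{C\phi}{b^{1/2}} .
\]
Finally, $|P_T(z)-\eP|\le C|z|\,\|T\|_1\le C|z|\,\phi$. There is thus a length $r_0$, independent of $b$, $\tau$ and $\phi$, such that for all large $b$
\begin{equation}
\Pi_p(r_0)\ge\tfrac12\eT,\qquad \Pi_p^\parallel(r_0)\ge\tfrac12\eT . \label{sat}
\end{equation}

Suppose now that (\ref{main}) or (\ref{main2}) held with $\theta$ replaced by some $\theta'\in(\theta,1]$. Then (\ref{sat}) would give
\[
c\,\phi\le C\left(\phi^{\,\theta'+(3-2\theta')/q}+\phi\,b^{-1/2}\right).
\]
The first exponent equals one at $\theta'=\theta$ and increases with $\theta'$, so this fails for large $b$ and small $\phi$. \emph{The exponent $\theta=(q-3)/(q-2)$ is therefore optimal for every $q>3$.} The same argument excludes any $\theta'\in(0,1]$ at $q=3$, so a moment above the third is indispensable.

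For $\phi=1$, the quantities $\eT$, $K(r_0)$ and $\eta_E$ are of order one, $r^*$ is of order $\tau^{3/2}$, and $\eta_T\to0$ as $b\to\infty$. By (\ref{sat}), the polymers carry half of the injected power through a scale of the order of $\min(r^*,\eta_E)$, far above $\eta_T$. This happens both for $\eta_E\sim r^*$, when $\tau=1$, and for $\eta_E\ll r^*$, when $\tau\gg1$. Both lengths in the bound (\ref{lp}) on the scales with $\Pi_p\ge\eT/4$ are thus attained.

\section{Concluding remarks}

The Karman-Howarth equation for a polymer solution leaves open how the flux is divided between inertia and elasticity. The stationarity of the eddy amplitudes, combined with the free-energy balance, gives an exact constraint on this division. The polymer flux is bounded by the mean stress and by velocity statistics, with optimal exponents. The criteria of Tabor and de~Gennes and of Lumley then appear as successive steps of one chain of inequalities: the cross-over cannot lie above the scale where the kinetic energy matches the mean stress, and that scale cannot lie above $r^*$.

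The result has definite limits. It is an upper bound, and it does not assert that a cross-over occurs. The existence of regular stationary states is assumed, and white-in-time forcing is not covered. The normalized velocity moments $K$ and $A$ enter as measurable inputs and are not estimated from the equations. The numerical constant has not been evaluated. The saturating solutions are driven by a force that acts on the scales in question, so they establish sharpness within the class of all stationary states. Whether a cascade forced only at much larger scales always reaches the bound remains open.

\end{document}
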